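\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\gR}{{\mathcal R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{A short proof of the Fundamental Lemma of\\ generalized pseudo-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunzinger and Steinbauer proved that a pseudo-Riemannian metric in the sense of
Colombeau's special algebra has a unique Levi-Civita connection. We give a short
proof from the definitions. The metric is inverted by one application of Cramer's
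rule and a partition of unity, and the connection is written down explicitly. It is
visibly metric and torsion-free, and these two properties imply the axioms of a
connection. No lower bounds on determinants, sheaf gluing or duality theorems for
generalized tensor fields are needed.
\end{abstract}

\section{Introduction}\label{intro}

Colombeau's algebras of generalized functions \cite{c1} make it possible to compute
with metrics too singular for linear distribution theory. For the special algebra,
the tensor calculus was developed in \cite{ndg} and pseudo-Riemannian geometry in
\cite{KS} (see also \cite{book}, Sec.\ 3.2, and \cite{NV} for another type of
algebra). Geodesics and curvature in this theory rest on the ``Fundamental Lemma''
of Kunzinger and Steinbauer (\cite{KS}, Th.\ 5.2): a generalized metric has exactly
one torsion-free metric connection.

The proof in \cite{KS} has two parts. In the first, invertibility of the determinant
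is converted into lower bounds on compact sets (Prop.\ 2.1), representatives are
inverted locally, and the local inverses are estimated and glued (Prop.\ 3.6). The
isomorphism between vector fields and one-forms (Prop.\ 3.9) then uses two more sheaf
arguments and a criterion for negligibility from \cite{found}. In the second part,
the right hand side of the Koszul formula is shown to be tensorial, a duality theorem
of \cite{ndg} turns it into a one-form, and the five required properties are left to
the classical computations. The later accounts of the special algebra known to us,
e.g.\ \cite{survey}, quote the theorem from there.

We shorten both parts. The hypothesis already provides a moderate net inverting the
determinant in each chart. Averaging the corresponding adjugate matrices gives a
global inverse of the metric at once, and this replaces the whole first part. In the
second part we start from an expression which is a generalized vector field by
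construction, so there is no tensoriality to check and no duality theorem to invoke.
Two of the five properties are read off from its symmetries, and the other three
follow from these two.

The algebraic ingredients are known in smooth geometry, and we claim only their use
to shorten this proof. Formula (\ref{defD}) below appears in \cite{Bal} and, for the
symmetric part of the connection, in \cite{MR}. It is also Hitchin's description of
the Levi-Civita connection by the Courant bracket \cite{Hit}, written out. Uniqueness
is the usual permutation argument (cf.\ \cite{East}, Sec.\ 3), and the derivation of
the connection axioms adapts the familiar remark that a map with an adjoint is linear.
For a treatment over abstract commutative algebras, where the isomorphism between
vector fields and one-forms is assumed, see \cite{Pes}, Sec.\ 2.4.

Section \ref{inv} inverts the metric and Section \ref{lc} proves the Fundamental
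Lemma. Section \ref{char} is a supplement on which that proof does not depend. It
shows directly that the three forms of the hypothesis admitted in \cite{KS} agree,
so that no result of that paper has to be quoted for any of them. We end this
introduction by recalling the setting.

Let $X$ be a smooth paracompact Hausdorff manifold of dimension $n$. Scalars are real.
A net $(t_\eps)_{\eps\in(0,1]}$ of smooth $(r,s)$-tensor fields is {\em moderate} if,
on each compact subset of a chart domain, each partial derivative (of order $\ge0$)
of each component is uniformly $O(\eps^{-N})$ for some $N$ as $\eps\to0$. It is
{\em negligible} if all these derivatives are $O(\eps^m)$ for every $m$. By the chain
rule it suffices to check either condition near each point in one chart. The quotient
of moderate by negligible nets is $\gs^r_s(X)$, and $\gs(X):=\gs^0_0(X)$. The classes
of nets of constant functions form the ring $\gR$ of generalized numbers. These are
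the spaces used in \cite{KS} (cf.\ \cite{ndg}, Secs.\ 4 and 6).

Products, contractions, $d$, Lie brackets and Lie derivatives are polynomial in the
components and their derivatives. They therefore act on classes through
representatives and obey the same identities as in the smooth case. Besides
additivity, the product rule and antisymmetry of the bracket, we need
\begin{equation}\label{rules}
 (L_\xi\theta)(\zeta)=\xi(\theta(\zeta))-\theta([\xi,\zeta]),\qquad
 [u\xi,\eta]=u[\xi,\eta]-\eta(u)\xi
\end{equation}
for $\xi,\eta,\zeta\in\gs^1_0(X)$, $\theta\in\gs^0_1(X)$ and $u\in\gs(X)$. Finally, a
covariant generalized tensor field which vanishes on all vector fields is zero. Indeed,
inserting the fields $\chi\partial_i$, with $\chi$ a cut-off function equal to $1$
near a given point, shows that its components are negligible near that point.

\section{Inverting the metric}\label{inv}

\begin{definition}\label{metric}
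A {\em generalized metric} is a symmetric $\hat g\in\gs^0_2(X)$ such that
$\det(\hat g_{ij})$ is invertible in $\gs(V)$ for each chart $(V,\psi)$. We write
$\ip{\xi}{\eta}:=\hat g(\xi,\eta)$ and $\xi^\flat:=\hat g(\xi,\,.\,)$.
\end{definition}

This is condition (ii) of \cite{KS}, Th.\ 3.1. The definition in \cite{KS} also asks
that $\hat g$ have an index, which we shall not need.

\begin{lemma}\label{sharp}
For a generalized metric, $\flat:\gs^1_0(X)\to\gs^0_1(X)$ has an inverse $\sharp$.
In particular, $\xi$ is determined by the products $\ip{\xi}{\zeta}$,
$\zeta\in\gs^1_0(X)$.
\end{lemma}

\pr Take an atlas $(V_\al,\psi_\al)_\al$ and a smooth partition of unity
$(\chi_\al)_\al$ with locally finite supports $\supp\chi_\al\subseteq V_\al$. View a
representative of $\hat g$ as a net of bundle maps $\hat g_\eps:TX\to T^*X$, with
matrices $A_{\al\eps}$ on $V_\al$. Let $(w_{\al\eps})_\eps$ represent the inverse of
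$\det(\hat g_{ij})$ in $\gs(V_\al)$. Define $k_\eps:T^*X\to TX$ by
\[
 k_\eps:=\sum_\al\chi_\al\,w_{\al\eps}\,\adj(A_{\al\eps}),
\]
each term being read in its own chart and extended by zero. The adjugate satisfies
$A\adj(A)=\adj(A)A=\det(A)I$ for every matrix $A$. So both $k_\eps\hat g_\eps$ and
$\hat g_\eps k_\eps$ are multiplication by the function
\[
 1+\sum_\al\chi_\al\,(w_{\al\eps}\det A_{\al\eps}-1).
\]
A compact set meets only finitely many $\supp\chi_\al$, each in a compact subset of
$V_\al$. Hence $(k_\eps)_\eps$ is moderate and the last sum is negligible, so the
class of $(k_\eps)_\eps$ inverts $\flat$. The final assertion follows because the
products $\ip{\xi}{\zeta}=\xi^\flat(\zeta)$ determine $\xi^\flat$.
\ep

Note that $k_\eps$ is defined on all of $X$ for every $\eps$, whether or not
$\hat g_\eps$ is nondegenerate.

\section{The generalized Levi-Civita connection}\label{lc}

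We use the terminology and the labels of \cite{KS}.

\begin{definition}
A map $\hat D:\gs^1_0(X)\times\gs^1_0(X)\to\gs^1_0(X)$ is a {\em generalized
connection} if
\begin{itemize}
\item[(D1)] $\eta\mapsto\hat D_\xi\eta$ is $\gR$-linear,
\item[(D2)] $\xi\mapsto\hat D_\xi\eta$ is $\gs(X)$-linear,
\item[(D3)] $\hat D_\xi(u\eta)=u\hat D_\xi\eta+\xi(u)\eta$ for $u\in\gs(X)$.
\end{itemize}
\end{definition}

The following is the Fundamental Lemma. Its uniqueness assertion covers arbitrary
maps, not only connections.

\begin{theorem}\label{main}
Let $\hat g$ be a generalized metric on $X$. Exactly one map
$\hat D:\gs^1_0(X)\times\gs^1_0(X)\to\gs^1_0(X)$ satisfies
\begin{itemize}
\item[(D4)] $\hat D_\xi\eta-\hat D_\eta\xi=[\xi,\eta]$,
\item[(D5)] $\ip{\hat D_\xi\eta}{\zeta}+\ip{\eta}{\hat D_\xi\zeta}=\xi\ip{\eta}{\zeta}$
\end{itemize}
for all $\xi,\eta,\zeta\in\gs^1_0(X)$. This map is a generalized connection, and it is
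characterized by the Koszul formula
\begin{equation}\label{koszul}
\begin{split}
 2\ip{\hat D_\xi\eta}{\zeta}={}&\xi\ip{\eta}{\zeta}
 +\bigl(\eta\ip{\xi}{\zeta}-\zeta\ip{\xi}{\eta}\bigr)-\ip{\xi}{[\eta,\zeta]}\\
 &+\bigl(\ip{\zeta}{[\xi,\eta]}-\ip{\eta}{[\xi,\zeta]}\bigr).
\end{split}
\end{equation}
\end{theorem}

\pr {\em Existence.} Define
\begin{equation}\label{defD}
 2\hat D_\xi\eta:=[\xi,\eta]
 +\bigl(L_\xi(\eta^\flat)+L_\eta(\xi^\flat)-d\ip{\xi}{\eta}\bigr)^\sharp .
\end{equation}
The second summand is symmetric in $\xi$ and $\eta$, which gives (D4). Taking the
product with $\zeta$ and using the first rule in (\ref{rules}) gives (\ref{koszul}),
which determines $\hat D$ by Lemma \ref{sharp}. Of the four summands on the right of
(\ref{koszul}), the first is symmetric in $\eta$ and $\zeta$ and the other three are
antisymmetric. This gives (D5).

\smallskip
{\em The connection axioms.} Write (D5) as
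\[
 \ip{\hat D_\xi\eta}{\zeta}=\xi\ip{\eta}{\zeta}-\ip{\eta}{\hat D_\xi\zeta}.
\]
The right hand side is additive in $\eta$. Replacing $\eta$ by $u\eta$ multiplies it by
$u$ and adds $\xi(u)\ip{\eta}{\zeta}$. By Lemma \ref{sharp}, $\hat D_\xi\eta$ is
therefore additive in $\eta$ and satisfies (D3). Since $\xi(u)=0$ for $u\in\gR$, (D1)
follows. Now $\hat D_\xi\eta=\hat D_\eta\xi+[\xi,\eta]$ is additive in $\xi$, and (D3)
and (\ref{rules}) yield
\[
 \hat D_{u\xi}\eta=u\hat D_\eta\xi+\eta(u)\xi+u[\xi,\eta]-\eta(u)\xi=u\hat D_\xi\eta .
\]
This is (D2).

\smallskip
{\em Uniqueness.} Let $\hat D'$ also satisfy (D4) and (D5), and put
$T(\xi,\eta,\zeta):=\ip{\hat D'_\xi\eta-\hat D_\xi\eta}{\zeta}$. These two conditions
give
\[
 T(\xi,\eta,\zeta)=T(\eta,\xi,\zeta)=-T(\eta,\zeta,\xi).
\]
So a cyclic shift of the arguments changes the sign of $T$. Three shifts give $T=-T$,
and $\hat D'=\hat D$ by Lemma \ref{sharp}.
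\ep

\section{Other descriptions of generalized metrics}\label{char}

In \cite{KS} a metric may be specified by any of the three conditions of the theorem
below, which is Th.\ 3.1 there. We give a proof that avoids the study of zero divisors
and of linear algebra over $\gR$. It uses one standard fact (\cite{found}, Th.\ 13.1;
\cite{ndg}, Sec.\ 4):
\begin{itemize}
\item[(N)] A moderate net of functions which is $O(\eps^m)$ for all $m$, uniformly on
each compact set, is negligible.
\end{itemize}
A {\em compactly supported generalized point} $\tilde x$ of a chart domain $V$ is
represented by a net $(x_\eps)_\eps$ lying in a compact subset of $V$. Evaluation,
$(u_\eps)_\eps\mapsto(u_\eps(x_\eps))_\eps$, induces a ring homomorphism
$\gs(V)\to\gR$. We write $\hat g(\tilde x)$ for the value of the matrix
$(\hat g_{ij})$, and call it {\em nondegenerate} if $v^t\hat g(\tilde x)=0$ implies
$v=0$ for $v\in\gR^n$.

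\begin{theorem}
For $\hat g\in\gs^0_2(X)$ these conditions are equivalent:
\begin{itemize}
\item[(i)] In each chart, $\hat g(\tilde x)$ is symmetric and nondegenerate at every
compactly supported generalized point $\tilde x$.
\item[(ii)] $\hat g$ is a generalized metric in the sense of Definition \ref{metric}.
\item[(iii)] $\det(\hat g_{ij})$ is invertible in each chart, and for each relatively
compact open $U\subseteq X$ there is a representative such that $\hat g_\eps|_U$ is
symmetric and pointwise nondegenerate for all small $\eps$.
\end{itemize}
\end{theorem}

\pr Given a representative and a chart $(V,\psi)$, let $A_\eps$ be the component
matrix of $\hat g_\eps$ and $a_\eps:=\det A_\eps$.

(i) $\Rightarrow$ (ii): We test with suitable generalized points, as in \cite{survey},
Sec.\ 2 and \cite{KS}, Sec.\ 2. Let $K\subseteq V$ be compact and nonempty. Applying
(i) to points $x_\eps\in K$ maximizing $\|A_\eps-A_\eps^t\|$ shows that these maxima
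are $O(\eps^m)$ for all $m$. By (N), $\hat g$ is symmetric.

Next, for some $m$ we have $|a_\eps|\ge\eps^m$ on $K$ for all small $\eps$. Otherwise
there are $\eps_j$ strictly decreasing to $0$ and $y_j\in K$ with
$|a_{\eps_j}(y_j)|<\eps_j^j$. The least singular value of an $n\times n$ matrix $A$ is
at most $|\det A|^{1/n}$, so there are unit vectors $z_j$ with
$|z_j^tA_{\eps_j}(y_j)|<\eps_j^{j/n}$. Put $(x_\eps,v_\eps):=(y_j,z_j)$ for
$\eps=\eps_j$, and $(x_\eps,v_\eps):=(y_1,0)$ for all other $\eps$. The resulting
classes satisfy $v\ne0$ and $v^t\hat g(\tilde x)=0$, contrary to (i).

Now take the Tikhonov-regularized reciprocal $w_\eps:=a_\eps b_\eps$, where
$b_\eps:=(a_\eps^2+e^{-1/\eps})^{-1}$ is smooth on all of $V$. Each derivative of
$w_\eps$ is a polynomial in $b_\eps$, $a_\eps$ and the derivatives of $a_\eps$, and
$0<b_\eps\le\eps^{-2m}$ on $K$ for small $\eps$. As $K$ was arbitrary, $(w_\eps)_\eps$
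is moderate, and $1-w_\eps a_\eps=e^{-1/\eps}b_\eps$ is negligible by (N).

(ii) $\Rightarrow$ (i): Evaluation shows that $\hat g(\tilde x)$ is symmetric with
invertible determinant. By Cramer's rule it is invertible.

(ii) $\Rightarrow$ (iii): By symmetrizing we may take all $\hat g_\eps$ symmetric. If
$(w_\eps)_\eps$ represents the inverse of the determinant in a chart, then
$w_\eps a_\eps\to1$ uniformly on compact subsets of its domain. So $a_\eps$ has no
zeros on such a subset for small $\eps$, and finitely many such subsets cover
$\overline U$.

(iii) $\Rightarrow$ (ii): The antisymmetric part of any representative is negligible
on each such $U$, hence on $X$.
\ep

\begin{thebibliography}{99}

\bibitem{Bal}
Balcerzak, B.
\newblock Symmetric brackets induced by connections with totally skew-symmetric
torsion on skew-symmetric algebroids.
\newblock arXiv:2001.07390, 2020.

\bibitem{c1}
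Colombeau, J.~F.
\newblock {\em New Generalized Functions and Multiplication of Distributions}.
\newblock North Holland, Amsterdam, 1984.

\bibitem{East}
Eastwood, M.
\newblock Symmetry via Lie algebra cohomology.
\newblock arXiv:1006.1671, 2010.

\bibitem{found}
Grosser, M., Farkas, E., Kunzinger, M., Steinbauer, R.
\newblock On the foundations of nonlinear generalized functions I, II.
\newblock {\em Mem.\ Amer.\ Math.\ Soc.}, {\bf 153}, 2001.

\bibitem{book}
Grosser, M., Kunzinger, M., Oberguggenberger, M., Steinbauer, R.
\newblock {\em Geometric Theory of Generalized Functions with Applications to General
Relativity}.
\newblock Kluwer, Dordrecht, 2001.

\bibitem{Hit}
Hitchin, N.
\newblock Brackets, forms and invariant functionals.
\newblock {\em Asian J.\ Math.}, {\bf 10}:541--560, 2006. arXiv:math/0508618.

\bibitem{survey}
Kunzinger, M.
\newblock Non-smooth differential geometry and algebras of generalized functions.
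\newblock arXiv:math/0312487, 2003.

\bibitem{ndg}
Kunzinger, M., Steinbauer, R.
\newblock Foundations of a nonlinear distributional geometry.
\newblock {\em Acta Appl.\ Math.}, {\bf 71}:179--206, 2002. arXiv:math/0102019.

\bibitem{KS}
Kunzinger, M., Steinbauer, R.
\newblock Generalized pseudo-Riemannian geometry.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.}, {\bf 354}:4179--4199, 2002.
arXiv:math/0107057.

\bibitem{MR}
Mou\v{c}ka, F., Rubio, R.
\newblock Symmetric Cartan calculus, the Patterson-Walker metric and Killing vector
fields.
\newblock arXiv:2501.12442, 2025.

\bibitem{NV}
Nigsch, E.~A., Vickers, J.~A.
\newblock A nonlinear theory of distributional geometry.
\newblock arXiv:1910.03426, 2019.

\bibitem{Pes}
Pessers, V.
\newblock Extensions of submanifold theory to non-real settings, with applications.
\newblock arXiv:1801.00347, 2018.

\end{thebibliography}
\end{document}
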